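\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathbf{I}}
\newcommand{\II}{\mathbf{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ww}{\omega^\omega}
\newcommand{\Hh}{\mathcal{H}^h}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\td}{\mathsf{TD}}
\newcommand{\std}{\mathsf{sTD}}
\newcommand{\res}{\mathord\upharpoonright}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\HD}{HD}

\title{Lossless Unfolding for Hausdorff Measures on Separable Metric Spaces}
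\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crone, Fishman and Jackson showed that a game for Hausdorff dimension in $\R^d$ can be unfolded at the cost of a small loss of dimension, and asked to which metric spaces their results extend. We give integer games which unfold with no loss, for every gauge function on every complete separable metric space. They characterize exactly the null sets, the sets of $\sigma$-finite measure, and the value of the Hausdorff content. It follows under $\ad$ that the null ideal and the $\sigma$-finite ideal of any such Hausdorff measure are closed under wellordered unions, and that every relation has a Borel uniformization on a Borel set with the same measure as its domain. Turing determinacy suffices for the first application and strong Turing determinacy for the second. We also show that the loss cannot be avoided in the original game.
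\end{abstract}

\maketitle

\section{Introduction}

A game for a notion of smallness is most useful when it can be \emph{unfolded}. Here $A=\dom(R)$ is the projection of a relation $R\subseteq X\times\ww$, and the player who is trying to produce a point $x\in A$ must also produce a witness $y$ with $R(x,y)$. An unfolding theorem says that this extra burden is of no help to the opponent. Such theorems lead to regularity, uniformization and additivity results under the axiom of determinacy, $\ad$.

Crone, Fishman and Jackson \cite{CFJ} proved an unfolding theorem for Hausdorff dimension in $\R^d$, using a variant of a game from \cite{DFSU}. If player $\II$ wins their unfolded game with exponent $s$, then $\II$ wins the ordinary game with any exponent $s'>s$. Under $\ad$ they deduced that a wellordered union of sets of dimension at most $s$ has dimension at most $s$, and that every relation has a continuous uniformization on a compact set of nearly full dimension. Because of the loss in the exponent, their method does not reach the measure $\mathcal H^s$ itself. They asked what happens at the critical exponent, and to which metric spaces the characterization and unfolding theorems extend.

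Two other lines of work are close to ours. Peng, Wu and Yu \cite{PWY} obtained closed subsets of nearly full dimension, for all sets of reals, from strong Turing determinacy. Earlier, Zapletal used integer games to treat submeasures generated by a countable family of weighted sets; see \cite[\S5]{ZPres} and \cite[Chapter~4]{ZBook}. He also showed under $\ad^+$ that, in a compact metric space, the ideal of sets of $\sigma$-finite $\mathcal H^s$-measure is closed under wellordered unions, and that every set outside this ideal has a Borel subset outside it; see \cite[\S1]{ZPot}.

In Zapletal's games the covering sets come from a fixed countable family. This is adequate in compact spaces, and, up to a constant factor, for doubling gauges. In general no countable family approximates all sets in diameter. In $c_0$, for instance, the continuum many sets $\{\varepsilon_ne_n: n\in\omega\}$ with $\varepsilon_n=\pm1$ have diameter $1$, and the union of any two has diameter $2$. For a gauge which is not doubling one cannot afford this factor $2$. Nor can one reduce to finite measures, since a Hausdorff measure may take only the values $0$ and $\infty$ \cite{DR}.

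We introduce a game in which each covering set is revealed over infinitely many rounds. It gives the following results for \emph{every} gauge $h$ and \emph{every} complete separable metric space.
\begin{itemize}
\item Versions of the game characterize the conditions ``$\Hh(A)=0$'', ``$A$ has $\sigma$-finite $\Hh$-measure'' and ``$\Hh_\delta(A)<c$''. Each unfolds with no loss, and we determine exactly when each player wins (Theorem~\ref{thm:unfold}).
\item Under Turing determinacy, wellordered unions of null sets are null, wellordered unions of $\sigma$-finite sets are $\sigma$-finite, and $\Hh$ is continuous along all increasing wellordered unions (Theorem~\ref{thm:unions}).
\item Under strong Turing determinacy, every relation has a Borel uniformization on a Borel set with the same measure as its domain (Theorem~\ref{thm:unif}).
\end{itemize}
For power gauges, and in the other cases covered by a theorem of Howroyd, we get continuous uniformizations on compact sets (Corollary~\ref{cor:compact}). Compact sets are not available in full generality (Example~\ref{ex:compact}). Example~\ref{ex:loss} shows that a change of game is necessary: the unfolding theorem of \cite{CFJ} is false for $s'=s$.

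The geometrically decreasing allowance in our game comes from Harrington's covering game for Lebesgue measure. We follow Zapletal in letting one player pass, and in assembling a cover from runs in which that player eventually always passes. The new point is that finite information about the covering sets is enough for this, provided the passing is timed correctly (Lemmas~\ref{lem:settled} and~\ref{lem:extract}). The passage from $\ad$ to strong Turing determinacy follows the plan of \cite{PWY}, with unfolding taking the place of the lowness theorems used there.

Throughout, $(X,d)$ is a nonempty complete separable metric space with a dense set $Q=\{q_n:n\in\omega\}$. We fix a \emph{gauge} $h$, that is, a nondecreasing right continuous function $h\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. For $0<\delta\le\infty$ let
\[
\Hh_\delta(A)=\inf\Big\{\sum_j h(\diam E_j): A\subseteq\bigcup_jE_j,\ \diam E_j<\delta\Big\},
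\]
the infimum being over countable covers, and let $\Hh=\sup_\delta\Hh_\delta$. This is a Borel regular outer measure \cite[Theorem~27]{Rogers}, so it is continuous along increasing $\omega$-sequences. These quantities depend only on the metric of $A$, so an incomplete separable space can be replaced by its completion. We write $\HD$ for Hausdorff dimension.

Our base theory is $\zf$ with countable choice for sets of reals. In it we may use Borel determinacy for integer games and the classical theorems on Borel, analytic and coanalytic sets, for which we refer to \cite{Kechris}. A set $W\subseteq2^\omega$ is \emph{cofinal} if every real is computable from a member of $W$. \emph{Turing determinacy}, $\td$, says that every cofinal Turing invariant set contains a cone $\{w:w\ge_Tw_0\}$. \emph{Strong Turing determinacy}, $\std$, says that every cofinal set contains a pointed perfect set, that is, the set of branches of a perfect tree which is computable from each of its branches. Pointed perfect sets are themselves cofinal. Over $\zf$ we have $\ad\Rightarrow\std\Rightarrow\td$ by Martin's argument \cite{Martin}, and $\td$ implies countable choice for sets of reals by a theorem of Peng and Yu (see \cite[\S1]{PWY}).

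\section{The Hausdorff measure game}

Let $\cJ_0$ be the $\sigma$-ideal of $\Hh$-null sets and $\cJ_1$ that of sets of $\sigma$-finite $\Hh$-measure. For $i=0,1$, a set is in $\cJ_i$ iff it is a countable union of sets of measure at most $i$. Indeed, points are null, so if $\Hh(A)<\infty$ then each point has a basic neighborhood $U$ with $\Hh(A\cap U)\le1$. For $0<\delta,c\le\infty$ let
\[
\cC_{\delta,c}=\{A\subseteq X:\Hh_\delta(A)<c\}.
\]
From now on $\cS$ is one of the families $\cJ_0$, $\cJ_1$, $\cC_{\delta,c}$.

In the game, $\I$ transmits a point and $\II$ builds countably many covers, which we call \emph{channels}. Their members are called \emph{cells}. When $\II$ opens a cell, $\II$ commits to its size and to one of its points. Membership of the other points of $Q$ is decided gradually.

Fix a bijection $\pair{\cdot,\cdot}\colon\omega^2\to\omega$. Let $P\subseteq2^\omega$ be the set of sequences with infinitely many $1$'s. As $P$ is homeomorphic to $\ww$, we may fix a continuous surjection $\pi\colon P\to X$. Let $\Sigma=\{0,1,*\}$, where $*$ is read as a pass. A sequence $a\in\Sigma^\omega$ \emph{transmits} $\pi(p)$ if deleting its passes leaves a sequence $p\in P$.

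\begin{definition}\label{def:game}
Let $A\subseteq X$. In round $n$ of the game $G_\cS(A)$, player $\I$ plays $a_n\in\Sigma$. Player $\II$ then plays:
\begin{itemize}
\item a rational $0<\eta_n\le2^{-n}$, with $\eta_n\le\eta_{n-1}$ if $n\geq 1$;
\item a finite, possibly empty, list of new cells $e$, each with a channel $k\le n$, a \emph{center} $c_e\in Q$ and a rational \emph{size} $r_e>0$; for these cells we put $\eta_e=\eta_n$;
\item a finite set $F_n\subseteq Q$ which includes $F_{n-1}$ (with $F_{-1}=\emptyset$) and contains $q_n$ and the centers of the new cells;
\item a set $D_e^n\subseteq F_n$ for each cell $e$ opened in a round $\le n$.
\end{itemize}
The \emph{price} of $e$ is $h(r_e)$. Player $\II$ must obey the following rules.
\begin{enumerate}
\item[(R1)] $c_e\in D_e^n$ and $\diam(D_e^n)+2\eta_e\le r_e$. If $e$ was opened before round $n$, then $D_e^n\cap F_{n-1}=D_e^{n-1}$.
\item[(R2)] A cell opened in round $n\ge2$ has size at most $\eta_{n-2}$.
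\item[(R3)] For $k<n$, the cells of channel $k$ opened in round $n$ have total price at most $4^{-n}$.
\item[(R4)] The total price of the cells of channel $k$ never exceeds the budget $b_k$ specified below.
\end{enumerate}
Let $z$ be the sequence of $\II$'s moves and put $D_e=\bigcup_nD_e^n$. A cell $e$ \emph{catches} $x\in X$ if $D_e$ contains every $q\in Q$ with $d(x,q)<\eta_e$. Let $N_z^k$ be the set of points caught by some cell of channel $k$.
\begin{itemize}
\item If $\cS=\cJ_i$, then $b_{\pair{m,l}}=i+2^{-l}$ and $N_z=\bigcup_m\bigcap_lN_z^{\pair{m,l}}$.
\item If $\cS=\cC_{\delta,c}$, then only channel $0$ may be used, all sizes must be less than $\delta$, and $\II$ names a rational $b_0\in(0,c)$ in round $0$. We put $N_z=N_z^0$.
\end{itemize}
Player $\I$ wins iff $a=(a_n)_n$ transmits a point of $A\setminus N_z$.
\end{definition}

There are countably many possible moves, and we code them by integers. The rules for $\II$ do not mention the moves of $\I$, and $\II$ always has a legal move. The legal sequences $z$ therefore form a nonempty closed set $Z\subseteq\ww$, and we only consider strategies for $\II$ which always obey the rules. The relation $x\in N_z$ is Borel. Rule (R1) gives the following facts.
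\begin{itemize}
\item $D_e\cap F_n=D_e^n$ whenever the right side is defined.
\item If $e$ catches $x$, then $x\in\overline{D_e}$, and so $d(x,c_e)<r_e$.
\item The set $V_e=\{x:\dist(x,D_e)<\eta_e\}$ has diameter at most $r_e$.
\end{itemize}

\begin{theorem}\label{thm:game}
Player $\II$ has a winning strategy in $G_\cS(A)$ iff $A\in\cS$. Player $\I$ has a winning strategy iff $A$ has an analytic subset which is not in $\cS$.
\end{theorem}

We prove this together with its unfolded form in the next section. Here we check that the rules allow $\II$ to play exactly the intended sets.

\begin{lemma}\label{lem:covers}
\begin{enumerate}
\item A set belongs to $\cS$ iff it is contained in $N_z$ for some $z\in Z$.
\item If $\cS=\cJ_i$, there is a Borel map $J\colon Z^\omega\to Z$ with $\bigcup_jN_{z_j}\subseteq N_{J(z_0,z_1,\dots)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets $\overline{D_e}$, for $e$ in channel $k$, cover $N_z^k$. Their total price is at most $b_k$, and if $k\ge2$ their diameters are at most $2^{2-k}$ by (R2). Hence $\Hh(\bigcap_lN_z^{\pair{m,l}})\le i$ if $\cS=\cJ_i$, and $\Hh_\delta(N_z)\le b_0<c$ if $\cS=\cC_{\delta,c}$. In both cases $N_z\in\cS$.

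For the converse, define a \emph{priced cover} of a set to be a finite or infinite sequence of pairs $(E_j,r_j)$, where the $E_j$ are nonempty closed sets covering it and $r_j>\diam E_j$ is rational. Its price is $\sum_jh(r_j)$. By right continuity, $\Hh_\delta$ is the infimum of the prices of priced covers with all sizes $r_j<\delta$. If an infinite priced cover has finite price, then $r_j\to0$.

Let $A\in\cS$. If $\cS=\cC_{\delta,c}$, assign to channel $0$ a priced cover of $A$ with sizes less than $\delta$ and price at most some rational $b_0\in(0,c)$. If $\cS=\cJ_i$, write $A=\bigcup_mA_m$ with $\Hh(A_m)\le i$. At the start of round $k=\pair{m,l}$, assign to channel $k$ a priced cover of $A_m$ with price at most $b_k$ and, if $k\ge2$, with sizes at most $\eta_{k-2}$. A countable stock of covers sufficient for this can be chosen in advance.

In round $n$, for each channel which has been assigned a cover, $\II$ opens cells for the next finitely many terms of that cover. Player $\II$ takes enough terms that those remaining have index greater than $n$, have total price at most $4^{-n-1}$, and, if $n\ge1$, have sizes at most $\eta_{n-1}$. This ensures (R2)--(R4). Next $\II$ picks an admissible $\eta_n$ so small that $\diam E+4\eta_n\le r$ for each term $(E,r)$ just taken. For the corresponding cell $e$ put
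\[
r_e=r,\qquad D_e=\{q\in Q:\dist(q,E)<\eta_e\},
\]
and pick $c_e\in D_e$. Finally $\II$ plays the smallest admissible $F_n$, and $D_e^n=D_e\cap F_n$ for all cells opened so far. Then (R1) holds, and the cell corresponding to $(E,r)$ catches every point of $E$. Thus $A\subseteq N_z$.

(2) Apply this construction with $(A_{m'})_{m'}$ enumerating the sets $\bigcap_lN_{z_j}^{\pair{m,l}}$ for $j,m\in\omega$. If $m'$ corresponds to $(j,m)$, assign to channel $k=\pair{m',l}$ the pairs $(\overline{D_e},r_e)$ from channel $\pair{m,l'}$ of $z_j$. Here $l'\ge l$ is chosen so that $\pair{m,l'}\ge2$ and, if $k\geq 2$, $2^{2-\pair{m,l'}}\le\eta_{k-2}$. Every choice in the construction is now made from a fixed countable set, subject to a Borel condition on $(z_j)_j$. Always taking the first suitable option gives a Borel map.
\end{proof}

\section{Unfolding without loss}

\begin{definition}
Let $Y$ be a nonempty Polish space and $R\subseteq X\times Y$. Replace $\pi$ by any continuous surjection $\pi\colon P\to X\times Y$. The \emph{unfolded game} $G^u_\cS(R)$ has the moves and rules of Definition~\ref{def:game}. Player $\I$ wins iff $a$ transmits a pair $(x,y)\in R$ with $x\notin N_z$.
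\end{definition}

\begin{theorem}\label{thm:unfold}
Let $\cS$ be $\cJ_0$, $\cJ_1$ or $\cC_{\delta,c}$, and let $R\subseteq X\times Y$ be arbitrary.
\begin{enumerate}
\item Player $\II$ has a winning strategy in $G^u_\cS(R)$ iff $\dom(R)\in\cS$.
\item Player $\I$ has a winning strategy in $G^u_\cS(R)$ iff there is an analytic $S\subseteq R$ with $\dom(S)\notin\cS$.
\end{enumerate}
In particular, $\II$ wins $G^u_\cS(R)$ iff $\II$ wins $G_\cS(\dom(R))$.
\end{theorem}

Theorem~\ref{thm:game} is the case in which $Y$ is a single point.

The main task is to turn a strategy for $\II$ into a cover. A cell opened at a given position may grow into continuum many different sets, depending on the later moves of $\I$, and we can pay for only a few of them. We therefore let $\I$ pass until the older cells have been decided near the point being transmitted. While $\I$ waits, $\II$ opens further cells, so it is not obvious that the wait ever ends. Rule (R2) guarantees that it does.

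Given $z\in Z$, say that $x\in X$ is \emph{settled at round $n$} if, for every cell $e$ opened in a round $\le n-2$ with $d(x,c_e)<r_e$, there is $q\in F_n$ with $d(x,q)<\eta_e$. This depends only on $x$ and on rounds $0,\dots,n$.

\begin{lemma}\label{lem:settled}
For every $z\in Z$, every $x\in X$ is settled at infinitely many rounds.
\end{lemma}

\begin{proof}
Call a cell $e$ \emph{near} if $d(x,c_e)<r_e$. If only finitely many cells are near, then $x$ is settled at all late rounds, since the sets $F_n$ increase to $Q$. Otherwise there are infinitely many rounds $n\ge2$ in which a near cell $e'$ is opened. For such $n$ we have $c_{e'}\in F_n$, and
\[
d(x,c_{e'})<r_{e'}\le\eta_{n-2}\le\eta_e
\]
for every cell $e$ opened in a round $\le n-2$. So $x$ is settled at round $n$.
\end{proof}

Fix a strategy $\tau$ for $\II$, and let $\tau[a]\in Z$ be its response to $a\in\Sigma^\omega$. A finite or infinite sequence $a$ of moves of $\I$ is \emph{careful for $x$} if, whenever $a_{n+1}\ne*$, the point $x$ is settled at round $n$ of the play of $\tau$ against $a$. Appending passes preserves carefulness. By Lemma~\ref{lem:settled}, applied to $\tau[v\conc{*}^\omega]$, a finite careful sequence $v$ can be extended by some passes and then any prescribed digit so as to remain careful.

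For $v\in\Sigma^{<\omega}$ and a channel $k$, let
\[
C(v,k)=\{x: x\in N^k_{\tau[a]}\text{ for some }a\in\Sigma^\omega\text{ which extends $v$ and is careful for }x\}.
\]

\begin{lemma}\label{lem:extract}
Suppose $v$ has length $L\ge k+3$. There is a countable family of cells $e$ of channel $k$, taken from various runs of $\tau$, whose total price is at most $b_k+4^{4-L}$ and whose sets $V_e$ cover $C(v,k)$.
\end{lemma}

If $\cS=\cC_{\delta,c}$, then $b_0$ here is the budget which $\tau$ names in reply to $v_0$.

\begin{proof}
For each $j\in\omega$ and each $w\supseteq v$ of length $\max(L,j+3)$, take the cells of channel $k$ opened in round $j$ of $\tau[w\conc{*}^\omega]$, with $V_e$ computed in that run. The cells taken for $j\le L-3$ all come from the single run $\tau[v\conc{*}^\omega]$, so their total price is at most $b_k$. For $j\ge L-2>k$ there are $3^{j+3-L}$ choices of $w$. By (R3), the remaining cells have total price at most
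\[
\sum_{j\ge L-2}3^{j+3-L}4^{-j}=192\cdot4^{-L}<4^{4-L}.
\]

Let $x\in C(v,k)$. Choose $a\supseteq v$ careful for $x$ and a cell $e$ of channel $k$ which catches $x$ in $\tau[a]$. Let $j$ be the round in which $e$ is opened, and let $w=a\res\max(L,j+3)$. If $a=w\conc{*}^\omega$, then $e$ is in our family and $x\in V_e$.

Otherwise let $n+1$ be the first index $\ge|w|$ at which $a$ does not pass. The runs $\tau[a]$ and $\tau[w\conc{*}^\omega]$ agree through round $n$, and $x$ is settled at round $n$. Since $j\le n-2$ and $d(x,c_e)<r_e$, there is $q\in F_n$ with $d(x,q)<\eta_e$. As $e$ catches $x$ in $\tau[a]$, we have $q\in D_e\cap F_n=D_e^n$. The cell $e$ and the set $D_e^n$ are common to the two runs. Hence $x$ lies in the set $V_e$ of the run $\tau[w\conc{*}^\omega]$, which is one of our covering sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unfold}]
(1) Let $A=\dom(R)$. If $A\in\cS$, then $\II$ wins by playing a fixed $z$ with $A\subseteq N_z$, as given by Lemma~\ref{lem:covers}. Conversely, let $\tau$ be a winning strategy for $\II$.

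Suppose first that $\cS=\cC_{\delta,c}$, and let $b_0<c$ be the budget named after an initial pass. Given $(x,y)\in R$ and $L\ge3$, player $\I$ can pass $L$ times and then transmit $(x,y)$ while remaining careful for $x$. Since $\tau$ wins this run, $x\in C({*}^L,0)$. Lemma~\ref{lem:extract} gives $\Hh_\delta(A)\le b_0+4^{4-L}$ for every $L\ge 3$. So $\Hh_\delta(A)\le b_0<c$.

Suppose now that $\cS=\cJ_i$. Call $a\in\Sigma^\omega$ an \emph{$m$-capture of $x$} if $a$ is careful for $x$ and $x\in\bigcap_lN_{\tau[a]}^{\pair{m,l}}$. For $v\in\Sigma^{<\omega}$ let
\[
E(v,m)=\{x:\text{for every $t\in\omega$, some $m$-capture of $x$ extends }v\conc{*}^t\}.
\]
Then $E(v,m)\subseteq C(v\conc{*}^t,k)$ for all $t$ and all $k$ of the form $\pair{m,l}$. For such $k\ge2$ and large $t$, Lemma~\ref{lem:extract} covers $E(v,m)$ by sets of diameter at most $2^{2-k}$ with total price at most $i+2^{-l}+4^{4-|v|-t}$. Letting $t\to\infty$ and then $l\to\infty$ gives $\Hh(E(v,m))\le i$. It remains to show that the countably many sets $E(v,m)$ cover $A$.

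Suppose that $(x,y)\in R$ and that $x$ lies in none of them. Fix $p\in P$ with $\pi(p)=(x,y)$. We build finite sequences $\emptyset=v^0\subseteq v^1\subseteq\cdots$, each careful for $x$. Given $v^m$, take the least $t$ such that no $m$-capture of $x$ extends $v^m\conc{*}^t$. Extend $v^m\conc{*}^t$ by further passes and then the digit $p_m$ to a careful sequence $v^{m+1}$. The union $a=\bigcup_mv^m$ is careful for $x$, transmits $(x,y)$, and is not an $m$-capture of $x$ for any $m$. Thus $x\notin N_{\tau[a]}$, and $\tau$ loses this run, a contradiction.

(2) Let $\sigma$ be a winning strategy for $\I$. Against each $z\in Z$ it transmits a pair $(x,y)\in R$ with $x\notin N_z$, and this pair depends continuously on $z$. These pairs form an analytic set $S\subseteq R$ whose domain is contained in no $N_z$. By Lemma~\ref{lem:covers}, $\dom(S)\notin\cS$.

Conversely, let $S\subseteq R$ be analytic with $\dom(S)\notin\cS$, and let $C\subseteq X\times(Y\times\ww)$ be a closed set projecting onto $S$. Fix a homeomorphism $p\mapsto(p',p'')$ of $P$ onto $P\times\ww$, and play $G^u_\cS(C)$ with the coding map $p\mapsto(\pi(p'),p'')$. This game is Borel, and by (1) it is not won by $\II$. So $\I$ has a winning strategy. In $G^u_\cS(R)$, player $\I$ runs this strategy privately against the moves of $\II$, producing some $p\in P$. Whenever the known part of $p$ determines the next digit of $p'$, player $\I$ plays that digit, and otherwise $\I$ passes. This transmits $\pi(p')=(x,y)\in S$ with $x\notin N_z$.
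\end{proof}

We now show that the game of \cite{CFJ} has no such property. That game has an exponent $s$ and radii $\rho_n=\rho_0\prod_{j<n}\beta_j$. The numbers $\beta_j<1/2$ decrease to $0$, and for each $\varepsilon>0$ one has $\beta_n\ge\prod_{j<n}\beta_j^\varepsilon$ for large $n$. In round $n$, player $\I$ offers a finite nonempty $3\rho_n$-separated set $F_n\subseteq\mathbb Q^d$, and $\II$ picks $x_n\in F_n$. Player $\I$ must ensure that $F_{n+1}\subseteq B(x_n,\rho_n-\rho_{n+1})$ and that
\begin{equation}\label{eq:cfj}
\sup_n\prod_{j<n}\frac{\beta_j^{-s}}{|F_j|}<\infty,
\end{equation}
and wins if $\lim_nx_n$ lies in the target set. In the unfolded version $\I$ must also play all the digits of a witness $y\in\ww$, at times of $\I$'s choosing.

\begin{example}\label{ex:loss}
For $d=1$, $s=1/2$ and suitable $\beta_j$, there is a closed $R\subseteq\R\times\ww$ such that $\II$ wins the unfolded game of \cite{CFJ} for $R$, while $\I$ wins their ordinary game for $\dom(R)$.

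Let $m_j=2j+100$, $\beta_j=m_j^{-2}$ and $\rho_0=1$. These parameters are admissible. Put
\[
K=\Big\{\sum_j4u_j\rho_j: u_j\in\{0,\dots,m_j-1\}\Big\}.
\]
An \emph{$n$-piece} is the subset of $K$ obtained by fixing $u_0,\dots,u_n$. Since $m_j\rho_j\le\rho_{j-1}/50$, each $n$-piece has diameter less than $\rho_n/2$, and distinct $n$-pieces are more than $2\rho_n$ apart. Player $\I$ wins with target $K$ by offering in round $n$ all $m_n$ possible next partial sums.

Let $A_0\subseteq K$ consist of the points with infinitely many even digits, and let $A_1=K\setminus A_0$. Choose closed sets $R_i\subseteq\R\times\ww$ with $\dom(R_i)=A_i$, and let
\[
R=\{(x,i\conc y): i\in\{0,1\},\ (x,y)\in R_i\}.
\]
Then $\dom(R)=K$. Associate to $x\in F_n$ the interval $[x-\rho_n,x+\rho_n]$. The intervals of the chosen points are nested, so $\II$ wins by picking a point whose interval misses $K$, if one is ever offered. Suppose none is. Then each offered interval meets exactly one $n$-piece, distinct intervals meet distinct pieces, and for $n\geq1$ these pieces lie in the piece chosen in round $n-1$. In effect $\I$ offers $|F_n|\le m_n$ values for the digit $u_n$ of the limit point, and $\II$ picks one.

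Now \eqref{eq:cfj} forces $|F_n|>m_n/2$ for all large $n$, so eventually both parities are always offered. Once $y_0$ has been played, $\II$ picks odd digits whenever possible if $y_0=0$, and even digits whenever possible otherwise. This wins the unfolded game.

The same strategies win the ordinary games with targets $A_0$ and $A_1$. So the targets for which $\II$ wins the game of \cite{CFJ} are not closed under finite unions. In particular, they are not the null sets or the $\sigma$-finite sets of any measure.
\end{example}

\section{Applications of lossless unfolding}

Under $\ad$, Theorem~\ref{thm:unfold} shows at once that every relation with domain outside $\cS$ has an analytic subrelation with domain outside $\cS$. To work with $\td$ and $\std$, we first translate the theorem into a statement about Turing degrees. The next lemma is a parametrized form of the fact that Borel functions are continuous on comeager sets.

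\begin{lemma}\label{lem:lip}
For every Borel $g\colon2^\omega\times2^\omega\to\ww$ there is a Borel map $\iota\colon2^\omega\times\Sigma^\omega\to2^\omega$, injective in its second variable, such that for each $n$ the sequence $g(t,\iota(t,a))\res n$ depends only on $t$ and $a\res n$.
\end{lemma}

\begin{proof}
Call $U\subseteq2^\omega\times2^\omega$ \emph{simple} if it is given as $\bigcup_{p\in2^{<\omega}}U^p\times[p]$, where the $U^p$ are Borel and $U^p\subseteq U^{p'}$ for $p\subseteq p'$. Call a simple set \emph{thick} if all its vertical sections are dense. We claim that every Borel set agrees with a simple set on the intersection of countably many thick sets. This holds for open sets and is preserved by countable unions. For complements, given a simple $U$, put
\[
\widetilde U^p=\{t: t\notin U^{p'}\text{ for all }p'\supseteq p\}.
\]
The resulting simple set $\widetilde U$ is disjoint from $U$, and $U\cup\widetilde U$ is thick. This proves the claim.

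So there are thick sets $T_j$ and simple sets $U_s$, for $s\in\omega^{<\omega}$, such that $U_s$ agrees with $g^{-1}([s])$ on $\bigcap_jT_j$. Given $t$, choose strings $p_v\in2^{<\omega}$ for $v\in\Sigma^{<\omega}$ recursively so that:
\begin{itemize}
\item the strings assigned to the three immediate successors of $v$ are pairwise incompatible extensions of $p_v$;
\item $t\in T_j^{p_v}$ for all $j<|v|$, and $t\in U_s^{p_v}$ for some $s$ of length $|v|$.
\end{itemize}
This is possible because, by the Baire category theorem, every cylinder contains a $w$ with $(t,w)\in\bigcap_jT_j$, and every sufficiently long initial segment of such a $w$ meets the second requirement. Taking the first suitable strings makes each $p_v$ a Borel function of $t$. Put $\iota(t,a)=\bigcup_np_{a\res n}$. Then $(t,\iota(t,a))\in\bigcap_jT_j$, so $g(t,\iota(t,a))$ extends the sequence $s$ associated with $a\res n$.
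\end{proof}

When $\cS=\cJ_i$ and $w\in2^\omega$, let
\[
M_w=\bigcup\{N_z: z\in Z,\ z\le_Tw\}.
\]
This is a countable union, so $M_w\in\cJ_i$.

\begin{lemma}\label{lem:cofinal}
Let $\cS=\cJ_i$. There is a Borel map $w\mapsto(x_w,y_w)$ from $2^\omega$ to $X\times\ww$ such that, for every $R\subseteq X\times\ww$ with $\dom(R)\notin\cJ_i$, the set
\[
W_R=\{w:(x_w,y_w)\in R\text{ and }x_w\notin M_w\}
\]
is cofinal.
\end{lemma}

\begin{proof}
List the members of $Z$ computable from $w$ in a Borel way, using a fixed member of $Z$ for the programs which do not compute one. By Lemma~\ref{lem:covers}(2) we get a Borel $u\colon2^\omega\to Z$ with $M_w\subseteq N_{u(w)}$. Apply Lemma~\ref{lem:lip} to $g(t,t')=u(t\oplus t')$. The map $(t,a)\mapsto t\oplus\iota(t,a)$ is a Borel injection, so it has Borel range and Borel inverse. If $w=t\oplus\iota(t,a)$ and $a$ transmits a pair in $X\times\ww$, let $(x_w,y_w)$ be that pair. For all other $w$ let it be a fixed pair.

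Let $t\in2^\omega$. By the choice of $\iota$, the map $a\mapsto u(t\oplus\iota(t,a))$ is the response map of a strategy for $\II$. By Theorem~\ref{thm:unfold}, this strategy loses $G^u_{\cJ_i}(R)$ against some $a$. Then $w=t\oplus\iota(t,a)$ belongs to $W_R$ and computes $t$.
\end{proof}

Our first application strengthens \cite[Theorem~6]{CFJ}. The proofs for wellordered unions in \cite{CFJ} and \cite{ZPot} use a theorem of Steel on bounded norms. We use instead the classical boundedness theorem, which says that a wellfounded analytic relation on a Polish space has countable rank \cite[31.1]{Kechris}.

\begin{theorem}[$\zf+\td$]\label{thm:unions}
Let $A=\bigcup_{\alpha<\theta}A_\alpha$, where $\theta$ is any ordinal and the $A_\alpha$ are subsets of a separable metric space. Let $h$ be any gauge.
\begin{enumerate}
\item If every $A_\alpha$ is $\Hh$-null, then so is $A$.
\item If every $A_\alpha$ has $\sigma$-finite $\Hh$-measure, then so does $A$.
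\item If the $A_\alpha$ increase, then $\Hh(A)=\sup_\alpha\Hh(A_\alpha)$.
\end{enumerate}
In particular, $\HD(A)=\sup_\alpha\HD(A_\alpha)$ for every wellordered union.
\end{theorem}

\begin{proof}
We may assume that the space is complete. For (1) and (2), suppose that every $A_\alpha$ is in $\cS=\cJ_i$ but $A$ is not, and that $\theta$ is the least length of such a sequence. By minimality we may replace $A_\alpha$ by $\bigcup_{\beta\le\alpha}A_\beta$, and so assume that the sequence increases. For $x\in A$ let $\varphi(x)$ be the least $\alpha$ with $x\in A_\alpha$. We use plays of $\II$ as witnesses, setting
\[
R=\{(x,z): x\in A,\ z\in Z,\ A_{\varphi(x)}\subseteq N_z\}.
\]
By Lemma~\ref{lem:covers}, $\dom(R)=A$. By Lemma~\ref{lem:cofinal} and $\td$, there is a cone $C$ each member of which is Turing equivalent to a member of $W_R$. For $w,w'\in C$ define
\[
w\prec w'\iff y_v\le_Tw'\text{ for every }v\equiv_Tw.
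\]
This relation is Borel, since the quantifier on $v$ amounts to a quantifier on programs. Every countable subset of $C$ has a strict $\prec$-upper bound: join the base of the cone with the countably many relevant $y_v$.

We claim that $\prec$ is wellfounded. Since $M_w\in\cJ_i$, the ordinal
\[
\psi(w)=\min\{\varphi(x):x\in A\setminus M_w\}
\]
is defined for every $w$. Suppose $w\prec w'$, and take $v\in W_R$ with $v\equiv_Tw$. Then $x_v\in A\setminus M_w$, so $\psi(w)\le\varphi(x_v)$. Also $A_{\varphi(x_v)}\subseteq N_{y_v}\subseteq M_{w'}$, so $\varphi(x_v)<\psi(w')$. Thus $\psi(w)<\psi(w')$, proving the claim.

By the boundedness theorem, the rank function of $\prec$ takes only countably many values. Choose one element of $C$ of each rank. A strict upper bound for these elements has rank greater than every rank, which is absurd. This proves (1) and (2).

For (3) we may assume that $s=\sup_\alpha\Hh(A_\alpha)$ is finite. Choose $\alpha_0\le\alpha_1\le\cdots$ with $\Hh(A_{\alpha_n})\to s$. The set $A'=\bigcup_nA_{\alpha_n}$ has measure $s$, and so lies in a Borel set $E$ of measure $s$. Each $A_\alpha$ is either contained in $A'$ or contains it. In the latter case
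\[
s\ge\Hh(A_\alpha\cap E)+\Hh(A_\alpha\setminus E)\ge s+\Hh(A_\alpha\setminus E).
\]
So every $A_\alpha\setminus E$ is null. By (1), $A\setminus E$ is null, and $\Hh(A)=s$. The statement about dimension follows from (1) for power gauges.
\end{proof}

Separability cannot be dropped. With the discrete metric, $\omega_1$ has infinite measure and is a wellordered union of points.

\begin{theorem}[$\zf+\std$]\label{thm:unif}
For every $R\subseteq X\times\ww$ there are a Borel set $B\subseteq\dom(R)$ and a Borel function $f\colon B\to\ww$, with $R(x,f(x))$ for all $x\in B$, such that
\begin{enumerate}
\item $\Hh(B)=\Hh(\dom(R))$;
\item if $\dom(R)$ is not of $\sigma$-finite $\Hh$-measure, then neither is $B$.
\end{enumerate}
Under $\ad$ we can also arrange that
\begin{enumerate}
\item[(3)] $\Hh_\delta(B)=\Hh_\delta(\dom(R))$ for all $0<\delta\le\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
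We first show that every relation $R$ with $\dom(R)\notin\cJ_i$ has an analytic subset $S$ with $\dom(S)\notin\cJ_i$. By Lemma~\ref{lem:cofinal} and $\std$, there is a pointed perfect set $W\subseteq W_R$. The set $S=\{(x_w,y_w):w\in W\}$ is an analytic subset of $R$. Each $z\in Z$ is computable from some $w\in W$, and then $x_w\notin N_z$. So $\dom(S)\notin\cJ_i$ by Lemma~\ref{lem:covers}.

Next we find an analytic $S\subseteq R$ whose domain has the measure properties required of $B$. Let $s$ be the supremum of $\Hh(\dom(S))$ over all analytic $S\subseteq R$. Taking a countable union, we find an $S$ which attains it and which has $\dom(S)\notin\cJ_1$ if $\dom(R)\notin\cJ_1$. If $s=\infty$, then $\Hh(\dom(R))=s$. If $s<\infty$, take a Borel set $E\supseteq\dom(S)$ of measure $s$. Every analytic $S'\subseteq R\setminus(E\times\ww)$ satisfies
\[
s\ge\Hh(\dom(S\cup S'))=s+\Hh(\dom(S')),
\]
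so it has null domain. By the first paragraph $\dom(R)\setminus E$ is null, and again $\Hh(\dom(R))=s$.

Under $\ad$, consider positive rationals $\delta,c$ with $c\le\Hh_\delta(\dom(R))$. Theorem~\ref{thm:unfold} for $\cC_{\delta,c}$ gives an analytic subset of $R$ whose domain has $\Hh_\delta$ at least $c$. Adding these countably many sets to $S$, we get $\Hh_\delta(\dom(S))=\Hh_\delta(\dom(R))$ for all rational $\delta$. A nonempty cover with $\sum_jh(\diam E_j)<\infty$ has a member of largest diameter. Hence $\Hh_\delta$ is the infimum of $\Hh_{\delta'}$ over rational $\delta'<\delta$, and the equality holds for all $\delta$.

Finally we pass to a Borel function. Let $C\subseteq X\times(\ww\times\ww)$ be closed with projection $S$. By Kond\^o's theorem, $C$ contains a coanalytic set $C'$ which is the graph of a function on $\dom(S)$. Identifying $\ww\times\ww$ with $\ww$, apply what we have proved to the relation $C'$. This gives an analytic $S'\subseteq C'$ whose domain still has the required measure properties. By Lusin's separation theorem there is a Borel set $C''$ with $S'\subseteq C''\subseteq C'$. By the Lusin--Souslin theorem, $B=\dom(C'')$ is Borel and $C''$ is the graph of a Borel function on $B$. Let $f$ be the first coordinate of this function.
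\end{proof}

Taking $R=A\times\ww$, we see that under $\std$ every subset of $X$ has a Borel subset of the same $\Hh$-measure.

Howroyd \cite[Corollary~7]{Howroyd} proved the following. Suppose that $h$ is continuous and that at least one of these conditions holds:
\begin{itemize}
\item $\limsup_{t\to0}h(3t)/h(t)<\infty$;
\item $X$ has finite structural dimension (as $\R^d$ does);
\item $X$ is ultrametric.
\end{itemize}
Then every analytic $B\subseteq X$ with $\Hh(B)>c$ contains a compact $K$ with $c<\Hh(K)<\infty$. This lets us strengthen \cite[Theorem~5]{CFJ} and the Hausdorff dimension theorem of \cite{PWY}.

\begin{corollary}[$\zf+\std$]\label{cor:compact}
Suppose that $X$ and $h$ satisfy Howroyd's hypotheses; for instance, $X$ is arbitrary and $h(t)=t^s$ with $s>0$. Let $R\subseteq X\times\ww$ and $0\le c<\Hh(\dom(R))$. Then $R$ has a continuous uniformization on a compact set $K\subseteq\dom(R)$ with $c<\Hh(K)<\infty$.
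\end{corollary}

\begin{proof}
Take $B$ and $f$ from Theorem~\ref{thm:unif}. To avoid any use of choice, apply Howroyd's theorem in $L[r]$, where the real $r$ codes $X$, $h$, $B$ and $c$. For a Borel set $E$, the statement $\Hh_\delta(E)<b$ is $\Sigma^1_2$ in the codes. By Shoenfield's theorem, Hausdorff measures of Borel sets are therefore the same in $L[r]$ and in $V$. Inclusion and compactness are absolute as well. So we obtain a compact $K_0\subseteq B$ with $c<\Hh(K_0)<\infty$. Lusin's theorem, for the finite Borel measure $\Hh\res K_0$, gives a compact $K\subseteq K_0$ of measure greater than $c$ on which $f$ is continuous.
\end{proof}

The next example explains why Theorem~\ref{thm:unif} is stated for Borel sets. We include it for completeness and claim no novelty for it.

\begin{example}\label{ex:compact}
There are a complete separable ultrametric space $X$ and a discontinuous gauge $h$ such that $\Hh(X)>0$ but every compact subset of $X$ is null.

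Build a tree whose nodes have \emph{grades}, together with numbers $w_n$, starting from $w_{-1}=1$. The root is the only node of grade $0$. For $n\ge1$, give each node of grade less than $n$ exactly $m_n$ children of grade $n$, where $m_n>1/w_{n-1}$. If $t_n$ is the number of nodes of grade $n$, let $w_n=\min(w_{n-1},2^{-n}/t_n)$. Put $h=w_n$ on $[4^{-n-1},4^{-n})$, $h=1$ on $[1,\infty)$, and $h(0)=0$. Let $X$ be the set of infinite branches. If two branches split at a node of grade $n$ into children of grades $k$ and $l$, let their distance be $4^{-n}(1-2^{-\max(k,l)})$. This is a complete separable ultrametric with no isolated points.

The \emph{stem} of a set $E$ with at least two points is the last node common to its members. If the stem has grade $n$, then $h(\diam E)=w_n$ when $E$ passes through finitely many children of the stem, and $h(\diam E)=w_{n-1}$ otherwise. A compact set passes through only finitely many children of each node. Splitting it according to the nodes of depth $j$ gives a cover with sum at most $\sum_{n\ge j}t_nw_n\le2^{1-j}$. So compact sets are null.

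Now take a family of nonempty open sets with $\sum_E h(\diam E)<1$. Call a node \emph{blocked} if it is the stem of a member which passes through infinitely many of its children. The root is not blocked, and for $n\ge1$ fewer than $m_n$ nodes of grade $n$ are blocked. So every node has infinitely many unblocked children. An unblocked node is the stem of only finitely many members, and these pass through finitely many of its children. We can therefore move from it to an unblocked child which they all avoid. Repeating this from the root gives a branch which the family does not cover. By right continuity, open covers suffice to compute $\Hh$, so $\Hh(X)\ge1$.
\end{example}

We leave one question open. For an arbitrary gauge, must a Borel function defined on a Borel set of positive $\Hh$-measure be continuous on some subset of positive measure, not necessarily compact? By Theorem~\ref{thm:unif}, a positive answer would give continuous uniformizations on sets of positive measure for all relations with non-null domain.

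\begin{thebibliography}{99}

\bibitem{CFJ} L. Crone, L. Fishman and S. Jackson, \emph{Hausdorff dimension regularity properties and games}, arXiv:2003.11578.

\bibitem{DFSU} T. Das, L. Fishman, D. Simmons and M. Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, arXiv:1901.06602.

\bibitem{DR} R. O. Davies and C. A. Rogers, \emph{The problem of subsets of finite positive measure}, Bull. London Math. Soc. \textbf{1} (1969), 47--54.

\bibitem{Howroyd} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Martin} D. A. Martin, \emph{The axiom of determinateness and reduction principles in the analytical hierarchy}, Bull. Amer. Math. Soc. \textbf{74} (1968), 687--689.

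\bibitem{PWY} Y. Peng, L. Wu and L. Yu, \emph{Some consequences of TD and sTD}, arXiv:2107.10470.

\bibitem{Rogers} C. A. Rogers, \emph{Hausdorff measures}, Cambridge University Press, 1970.

\bibitem{ZPres} J. Zapletal, \emph{Two preservation theorems}, arXiv:math/0502047.

\bibitem{ZPot} J. Zapletal, \emph{Potential theory and forcing}, arXiv:math/0502394.

\bibitem{ZBook} J. Zapletal, \emph{Forcing idealized}, Cambridge Tracts in Mathematics 174, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
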